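# Quadratic semimartingale BSDEs by subtracting squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Mocha and Westray on existence, uniqueness, stability and change of measure for quadratic semimartingale BSDEs under exponential moments. The solution is the limit of one explicit decreasing iteration, $Y\mapsto Y-U^2$, where $U$ is the discounted conditional expectation of the amount by which $Y$ fails to solve the equation. The generator and the terminal value are never approximated, and no result from BSDE theory is used, not even the Lipschitz case.

## 1. The theorem

Let $(\mathcal F_t)_{t\le T}$ satisfy the usual conditions, with $\mathcal F_0$ trivial, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. The filtration is *continuous* if all its local martingales are continuous.

Let $M$ be a continuous $d$-dimensional local martingale with $d\langle M\rangle=B^\top B\,dA$. Here $B$ is predictable, and $A$ is continuous, adapted and increasing, with $A_0=0$ and $A_T\le\bar A$ for a constant $\bar A$. Consider
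$$dY=Z^\top dM+dN-F(t,Y,Z)\,dA-g\,d\langle N\rangle,\qquad Y_T=\xi, \tag{1}$$
where $F$ and $g$ are predictable and $\xi$ is $\mathcal F_T$-measurable. In a solution, $Y$ is continuous and adapted, $Z$ is predictable and $M$-integrable, and $N$ is a continuous local martingale orthogonal to $M$ with $N_0=0$. We write $L=Z\cdot M+N$.

Fix constants $\gamma\ge1$ and $\kappa,b,\beta_f\ge0$, and a predictable process $\alpha\geq 0$ with $a_t:=\int_0^t\alpha\,dA<\infty$. The hypotheses are:

- **(H1)** $|F(t,y,z)|\le\alpha_t+\kappa|y|+\frac\gamma2|B_tz|^2$ and $|g|\le\frac\gamma2$.
- **(H2)** $|F(t,y,z)-F(t,y',z)|\le b|y-y'|$.
- **(H3)** $|F(t,y,z)-F(t,y,z')|\le\beta_f\big(\sqrt{\alpha_t}+|B_tz|+|B_tz'|\big)|B_t(z-z')|$.
- **(H4)** $F$ is convex in $z$, and $g\ge0$.
- **(H5)** $|\xi|+a_T$ has exponential moments of all orders.

Put $Y^*=\sup_t|Y_t|$. Let $\mathfrak E$ be the class of continuous adapted $Y$ for which $Y^*$ has all exponential moments. Let $\mathcal M^p$ be the space of martingales with norm $\|\langle L\rangle_T^{1/2}\|_p<\infty$. Finally, set
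$$\zeta_s=\exp\Big(\gamma e^{\kappa(A_T-A_s)}|\xi|+\gamma\int_s^Te^{\kappa(A_r-A_s)}\,da_r\Big),$$
and note that $\zeta_s\le\zeta_0$.

**Theorem.**

**(a) Existence.** Assume (H1)–(H3), a continuous filtration, and $\mathbb E\zeta_0<\infty$. Then (1) has a solution with
$$|Y_s|\le\tfrac1\gamma\log\mathbb E_s\zeta_s. \tag{2}$$
Under (H5), this solution has $Y\in\mathfrak E$.

**(b) The martingale part.** Assume (H1) and (H5). For every solution with $Y\in\mathfrak E$, we have $L\in\mathcal M^p$ for all $p\ge1$, and $\mathcal E(qL)$ is a true martingale whenever $|q|>\gamma/2$.

**(c) Comparison and uniqueness.** Assume (H1), (H2), (H4) and (H5). Let $Y\in\mathfrak E$ solve (1), and let $Y'\in\mathfrak E$ solve (1) with data $F'\ge F$ and $\xi'\ge\xi$. Then $Y\le Y'$. Among solutions with $Y\in\mathfrak E$, the triple $(Y,Z\cdot M,N)$ is unique.

**(d) Stability.** For $n\ge0$, let $Y^n\in\mathfrak E$ solve (1) with data $(F^n,\xi^n)$. Suppose each $F^n$ satisfies (H1), (H2) and (H4), with its own $\alpha^n$ and common constants. Suppose that $\sup_n\mathbb Ee^{p(|\xi^n|+a^n_T)}<\infty$ for all $p$, and that
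$$|\xi^n-\xi^0|+\int_0^T|F^n-F^0|(t,Y^0_t,Z^0_t)\,dA_t\to0\quad\text{in probability.}$$
Then $\mathbb Ee^{p(Y^n-Y^0)^*}\to1$ and $L^n\to L^0$ in $\mathcal M^p$, for every $p\ge1$.

### Relation to the statements of Mocha and Westray

We use the numbering of the January 2011 arXiv version of [MW]. There $g=\frac12$, and Assumption 2.2 implies (H1)–(H5) with $b=\kappa=\bar\beta$. If their $\beta$ is zero, one may take $\kappa=0$. Continuity of $A$ is no restriction, since under that assumption $B$, $\alpha$ and $F$ vanish at any jump of $A$.

The Theorem therefore contains all four main results of [MW], Theorems 2.5–2.8, and also Theorems 5.1 and 6.1. Their extra Assumption 2.2(v) is not needed for these.

Part (a) also gives their sharper Theorem 4.1, without convexity. Their assumption (v) implies $\kappa A_T\le\beta^*T$, so an exponential moment of order $\gamma e^{\beta^*T}$ suffices for existence. Their pointwise bound is (2) with $\beta^*(r-s)$ in place of $\kappa(A_r-A_s)$. It follows from (2) when their condition $A_t\le c_At$ is read as $dA\le c_A\,dt$, as it is in their proof. That reading is necessary: for $T=1$, $A_t=t^2$, $F=y$, $\alpha=1$ and a large constant $\xi$, the solution $\xi e^{1-t^2}$ exceeds the bound $\xi e^{1-t}+O(1)$.

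## 2. Previous proofs and what is new

The difficult part is existence. The known routes are as follows.

- Mocha and Westray [MW] truncate the data, apply Morlais's theory of bounded solutions [Mo], and pass to a double limit by the localization of Briand and Hu [BH1, BH2]. The bounded theory rests on an exponential transform, Lipschitz approximation, and Kobylanski's monotone stability argument [K].
- For bounded data there are shorter proofs. Tevzadze [T] uses a BMO contraction, splitting of the data and changes of measure. Briand and Elie [BE] use Malliavin calculus in a Brownian filtration. For convex generators, the passage to unbounded data can be made with the $\theta$-method; see for example [HTW].
- Barrieu and El Karoui [BEK] avoid Kobylanski's theorem. They prove a monotone stability theorem for quadratic semimartingales and apply it to solutions of regularized equations.
- Yang [Y] treats (1) with bounded $g$ under weaker hypotheses than [MW]. He combines Tevzadze's method, regularization, monotone stability and localization.
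- Bahlali's domination argument [B] deduces existence from a theorem on doubly reflected quadratic BSDEs.

Each route first solves other nonlinear BSDEs.

**The new contribution is the existence proof in Section 4.** It takes only conditional expectations. It needs no truncation, regularization, fixed point theorem, comparison theorem, BMO estimate, change of measure, weak compactness or pasting. It consists mainly of two applications of Itô's formula. Applied to a square, the formula shows that a supersolution can be lowered. Applied to a logarithm, it shows that the resulting sequence converges uniformly.

The argument uses (H2) and (H3), which are hypotheses of [MW]. We do not claim the results for merely continuous generators found in some of the works above.

We also replace the appeal to Kazamaki's criterion in (b) by a pathwise inequality.

The other ideas have known sources. Lowering supersolutions is the principle of Perron's method, and minimal supersolutions of BSDEs are studied in [DHK, HKM]. Taking a logarithm is familiar from proofs of Harnack inequalities. Lemma 1 is a one-sided form of the estimate in [BH1, MW], and Lemma 2 is a standard argument of Lenglart type. Parts (c) and (d) use the $\theta$-method of [BH2], in the normalized form found in [FHT]; only their presentation is streamlined.

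We take as known only textbook stochastic calculus [JS, RY]:

- the Itô and Tanaka formulas;
- the Doob, Burkholder–Davis–Gundy (BDG) and Kunita–Watanabe inequalities;
- the decomposition $L=Z\cdot M+N$ of any continuous local martingale $L$ starting at $0$;
- the fact that these local martingales form a complete space under uniform convergence in probability (ucp), in which $L^n\to0$ if and only if $\langle L^n\rangle_T\to0$ in probability.

## 3. Notation and two estimates

An inequality $dX\le dX'$ means that $X'-X$ is increasing. "Tight" means bounded in probability, and $\operatorname{Var}$ denotes total variation on $[0,T]$.

Each continuous local martingale $L$ starting at $0$ is taken with a chosen decomposition $Z\cdot M+N$. Linear combinations carry the corresponding decompositions. For continuous adapted $Y$, put
$$\Phi(Y,L)=\int_0^\cdot F(t,Y,Z)\,dA+\int_0^\cdot g\,d\langle N\rangle .$$
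Since $d\langle L\rangle=|BZ|^2dA+d\langle N\rangle$, (H1) gives
$$|d\Phi(Y,L)|\le da+\kappa|Y|\,dA+\tfrac\gamma2\,d\langle L\rangle. \tag{3}$$

Let $\ell=\max(b,\gamma^2,6\beta_f^2)\ge1$. Under (H1)–(H3), for every continuous process $\delta>0$ with $\delta\ge|Y-Y'|$,
$$|d\Phi(Y,L)-d\Phi(Y',L')|\le\ell\delta\,d\big(A+a+\langle L\rangle+\langle L'\rangle\big)+\frac{d\langle L-L'\rangle}{8\delta}. \tag{4}$$
To see this, apply $uv\le2\delta u^2+v^2/(8\delta)$ to the product in (H3). Apply it also, through the Kunita–Watanabe inequality, to $g\,d\langle N\rangle-g\,d\langle N'\rangle=g\,d\langle N+N',N-N'\rangle$. The contribution of (H2) is at most $b\delta\,dA$.

A continuous semimartingale $Y$ with martingale part $L$ has a *slack* $K$, defined by
$$dY=dL-d\Phi(Y,L)-dK,\qquad K_0=0 .$$
Call $Y$ a *supersolution* if $K$ is increasing and $Y_T\ge\xi$. It is a solution exactly when $K=0$ and $Y_T=\xi$.

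**Lemma 1.** Let $X$ be a continuous semimartingale with martingale part $W$. Let $c\geq0$, and let $h$ be continuous, adapted and increasing with $h_0=0$. Suppose
$$dX\ge dW-dh-c|X|\,dA-\tfrac\gamma2\,d\langle W\rangle .$$
For $s\le t$, put
$$R^s_t=e^{c(A_t-A_s)}X_t^++\int_s^te^{c(A_r-A_s)}\,dh_r .$$
If $e^{\gamma R^0}$ is of class D, then $e^{\gamma X_s^+}\le\mathbb E_se^{\gamma R^s_T}$ for all $s$, and
$$\mathbb E\sup_te^{2\gamma X_t^+}\le4\,\mathbb E\exp\big(2\gamma e^{c\bar A}(X_T^++h_T)\big). \tag{5}$$

*Proof.* On $[s,T]$, let $\rho=e^{c(A-A_s)}\ge1$. Tanaka's formula gives
$$dR^s\ge\rho\,1_{\{X>0\}}\big(dW-\tfrac\gamma2d\langle W\rangle\big),\qquad d\langle R^s\rangle=\rho^21_{\{X>0\}}d\langle W\rangle .$$
Since $\rho^2\ge\rho$, the process $e^{\gamma R^s}$ is a local submartingale. It is dominated by $e^{\gamma R^0}$, so it is a submartingale. This proves the first claim, and Doob's inequality then gives (5). ∎

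**Lemma 2.** Let $X=X_0+W+V$ be a continuous semimartingale with martingale part $W$. Put
$$G_t=\sup_{s\le t}X_s^2+2\int_0^t(X\,dV)^- .$$
Then, for $x,y>0$ and $p\ge1$,
$$\mathbb P(\langle W\rangle_T>x)\le y/x+\mathbb P(G_T\ge y),\qquad\|\langle W\rangle_T\|_p\le c_p\|G_T\|_p .$$

*Proof.* Itô's formula for $X^2$ gives $\langle W\rangle\le G-2X\cdot W$.

The first claim is trivial if $G_0\ge y$. Otherwise let $\tau=\inf\{t:G_t\ge y\}\wedge T$. Localization gives $\mathbb E\langle W\rangle_\tau\le y$, and Markov's inequality applies.

For the second claim, stop so that $\langle W\rangle$ is bounded, and let $u=\|\langle W\rangle_T\|_p$. Since $\langle X\cdot W\rangle\le G\langle W\rangle$, the BDG and Cauchy–Schwarz inequalities give
$$u\le\|G_T\|_p+c_p'\|G_T\|_p^{1/2}u^{1/2}.$$
Solve for $u$ and remove the stopping. ∎

**Corollary 3.** Consider a family of supersolutions of equations satisfying (H1) with common $\kappa$ and $\gamma$. For each, put
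$$\Xi=(2+\kappa\bar A)Y^*+a_T.$$
If the variables $\Xi$ are tight, so are $\langle L\rangle_T$ and $\operatorname{Var}\Phi(Y,L)$. If the variables $e^{\Xi}$ are bounded in every $L^p$, so are $\langle L\rangle_T$ and $\operatorname{Var}\Phi(Y,L)$.

*Proof.* By (3), the positive process $S=\exp\big(\gamma(-Y+a+\kappa\int_0^\cdot|Y|\,dA)\big)$ has an increasing finite variation part. Also $e^{-\gamma\Xi}\le S\le e^{\gamma\Xi}$. Apply Lemma 2 to $S$, for which $G_T\le e^{2\gamma\Xi}$. Then use $\langle L\rangle_T\le e^{2\gamma\Xi}\langle S\rangle_T$ and $\operatorname{Var}\Phi(Y,L)\le\Xi+\frac\gamma2\langle L\rangle_T$. ∎

## 4. Existence: proof of (a)

### Step 1. Lowering a supersolution

Let $Y$ be a supersolution with martingale part $L$ and slack $K$. Put
$$J=A+a+\langle L\rangle,\qquad C=2\ell(J+K),\qquad\pi=(Y_T-\xi)\wedge\tfrac1{2\ell},$$
and define
$$U_t=\mathbb E_t\Big[e^{C_t-C_T}\pi+\int_t^Te^{C_t-C_s}\,dK_s\Big]. \tag{6}$$

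**Claim.** *We have $0\le U\le\frac1{2\ell}$, and $Y'=Y-U^2$ is a supersolution.*

The bound follows from $\pi\le\frac1{2\ell}$ and $dK\le\frac1{2\ell}dC$. At the terminal time, $Y'_T=Y_T-\pi^2\ge\xi$.

The process $e^{-C}U+\int_0^\cdot e^{-C}dK$ is a bounded martingale, and it is continuous because the filtration is. Hence
$$dU=dm+U\,dC-dK$$
for a continuous local martingale $m$. By Itô's formula, $Y'$ has martingale part $L'=L-2U\cdot m$, and its slack satisfies
$$dK'=(1-2U)\,dK+2U^2dC+d\langle m\rangle+d\Phi(Y,L)-d\Phi(Y',L'). \tag{7}$$

We have
$$d\langle L-L'\rangle=4U^2d\langle m\rangle,\qquad d\langle L'\rangle\le2\,d\langle L\rangle+8U^2d\langle m\rangle.$$
Use (4) with $\delta=U^2+\eta$ and let $\eta\downarrow0$. This gives
$$|d\Phi(Y,L)-d\Phi(Y',L')|\le3\ell U^2dJ+\big(8\ell U^4+\tfrac12\big)d\langle m\rangle\le2U^2dC+d\langle m\rangle .$$
So (7) yields $dK'\ge(1-2U)\,dK\ge0$, which proves the claim.

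### Step 2. The iteration

Define a continuous process $Y^0$ by
$$e^{\kappa A_t}Y^0_t+\int_0^te^{\kappa A}\,da=\tfrac1\gamma\log\mathbb E_t\zeta_0. \tag{8}$$
Then $Y^0\ge0$ and $Y^0_T=|\xi|$. By Itô's formula,
$$dY^0=dL^0-da-\kappa Y^0dA-\tfrac\gamma2e^{\kappa A}d\langle L^0\rangle .$$
By (3), $Y^0$ is a supersolution. Step 1 now gives a decreasing sequence of supersolutions
$$Y^{n+1}=Y^n-(U^n)^2 .$$
A superscript $n$ marks the objects attached to $Y^n$, and $\Phi^n=\Phi(Y^n,L^n)$.

Apply Lemma 1 to $X=-Y^n$, with $c=\kappa$ and $h=a$. Its differential inequality holds by (3). The class D condition holds because $X^+\le n/4$ and $\mathbb E\zeta_0<\infty$. Therefore
$$-\tfrac1\gamma\log\mathbb E_s\zeta_s\le Y^n_s\le Y^0_s. \tag{9}$$
Since $\zeta_s\le\zeta_0$, we get $\sup_n(Y^n)^*<\infty$ almost surely. By Corollary 3, the sequences $J^n_T$ and $\operatorname{Var}\Phi^n$ are tight.

### Step 3. The slack vanishes

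The numbers $Y_0^n$ decrease and are bounded below, so they converge and $U^n_0\to0$. By (6),
$$U^n_0\ge\mathbb E\Big[e^{-2\ell J^n_T}\Big(e^{-2\ell K^n_T}\pi^n+\frac{1-e^{-2\ell K^n_T}}{2\ell}\Big)\Big].$$
Since $J^n_T$ is tight, both nonnegative terms in the inner bracket tend to $0$ in probability. Hence
$$K^n_T\to0\quad\text{and}\quad Y^n_T\to\xi\qquad\text{in probability.} \tag{10}$$

### Step 4. Convergence at time zero implies uniform convergence

For $j\ge n$ and $\eta>0$, put
$$D=Y^n-Y^j\ge0,\qquad\delta=D+\eta,\qquad W=\delta^{-1}\cdot(L^n-L^j).$$
Itô's formula and (4) give
$$
\begin{aligned}
d\log\delta&=dW-\tfrac12d\langle W\rangle+\delta^{-1}\big(d\Phi^j-d\Phi^n+dK^j-dK^n\big)\\
&\le dW-\tfrac38d\langle W\rangle+\ell\,d(J^n+J^j)+\eta^{-1}dK^j .
\end{aligned}
$$
Consequently
$$D^*\le(D_0+\eta)\exp\big(\Theta+K^j_T/\eta\big),\qquad\Theta=\sup_t\big(W_t-\tfrac38\langle W\rangle_t\big)+\ell(J^n_T+J^j_T).$$

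Since $\mathcal E(\frac34W)$ is a positive supermartingale, the supremum exceeds $x$ with probability at most $e^{-3x/4}$. Thus the variables $\Theta$ are tight, uniformly in $n$, $j$ and $\eta$.

Fix $\eta$ and let $j\ge n\to\infty$. Then $D_0\to0$, and $K^j_T\to0$ in probability. So $D^*\le2\eta e^{\Theta+1}$ with probability tending to one. Since $\eta$ is arbitrary, $D^*\to0$ in probability. Hence $Y^n$ converges in ucp to a continuous adapted process $Y$.

### Step 5. The limit is a solution

The finite variation part $V$ of $D$ has tight total variation, by Step 2 and (10). In Lemma 2 for $D$, we therefore have
$$G_T\le(D^*)^2+2D^*\operatorname{Var}V\to0\quad\text{in probability.}$$
So $\langle L^n-L^j\rangle_T\to0$ in probability, and $L^n$ converges in ucp to a continuous local martingale $L=Z\cdot M+N$.

Use (4) with $\delta=\eta+|Y^n-Y|$:
$$\operatorname{Var}\big(\Phi^n-\Phi(Y,L)\big)\le\ell\big(\eta+(Y^n-Y)^*\big)\big(J^n_T+\langle L\rangle_T\big)+\frac{\langle L^n-L\rangle_T}{8\eta}.$$
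Letting $n\to\infty$ and then $\eta\downarrow0$ shows that the left side tends to $0$ in probability. We may now pass to the limit in
$$Y^n=Y^n_0+L^n-\Phi^n-K^n.$$
By (10), $(Y,Z,N)$ solves (1).

The lower bound in (2) follows from (9). For the upper bound, apply Lemma 1 to $X=Y$, with $c=\kappa$ and $h=a$. The class D condition holds because $Y^+\le Y^0$, so that $e^{\gamma R^0_t}\le\mathbb E_t\zeta_0$ by (8).

Under (H5), $\zeta_0$ lies in every $L^p$. Then (2) and Doob's inequality give $Y\in\mathfrak E$. ∎

## 5. The martingale part: proof of (b)

From now on the filtration need not be continuous.

The variable $\Xi$ of Corollary 3 has all exponential moments, so $L\in\mathcal M^p$ for every $p$. Put $r=\gamma/2$. From $L=Y-Y_0+\Phi(Y,L)$ and (3),
$$|L|\le\Xi+r\langle L\rangle. \tag{11}$$
We use only (11), which is symmetric in $\pm L$, so we may assume $q>r$.

Choose $\theta\in(0,1)$ with $(1-\theta)r^2\le(q-r)^2$. Then
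$$
\begin{aligned}
\log\frac{\mathcal E(qL)}{\mathcal E(rL)^\theta}&=(q-\theta r)L-\tfrac12(q^2-\theta r^2)\langle L\rangle\\
&\le q\Xi-\tfrac12\big((q-r)^2-(1-\theta)r^2\big)\langle L\rangle\le q\Xi .
\end{aligned}
$$
Take $1<p<1/\theta$. For any stopping time $\tau\le T$, we have $\mathbb E\,\mathcal E(rL)_\tau\le1$, so Hölder's inequality gives
$$\mathbb E\,\mathcal E(qL)_\tau^p\le\big(\mathbb Ee^{pq\Xi/(1-p\theta)}\big)^{1-p\theta}<\infty .$$
Thus the local martingale $\mathcal E(qL)$ is of class D, and hence is a martingale. ∎

The same proof covers the variant in [MW, Theorem 8.2], where the growth term is $\beta\alpha|y|$ and $Y^*a_T$ has all exponential moments. One adds $\beta Y^*a_T$ to $\Xi$ in (11).

## 6. Uniqueness and stability: proofs of (c) and (d)

Both follow from one inequality. Assume (H1), (H2) and (H4). Let $Y,Y'$ be continuous semimartingales with martingale parts $L,L'$ and slacks $K,K'$. For $k\ge1$, put
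$$X=Y'+k(Y-Y'),\qquad W=L'+k(L-L').$$
Since $L=\frac1kW+(1-\frac1k)L'$, (H2) and convexity give
$$k\,d\Phi(Y,L)\le b|X-Y'|\,dA+d\Phi(Y',W)+(k-1)\,d\Phi(Y',L').$$
Bounding $d\Phi(Y',W)$ by (3), we obtain
$$dX\ge dW-b|X|\,dA-\tfrac\gamma2d\langle W\rangle-da-(b+\kappa)|Y'|\,dA-k\,dK+(k-1)\,dK'. \tag{12}$$

### Proof of (c)

Compute both slacks with the generator $F$. Then $K=0$, $K'$ is increasing, and $X_T\le\xi$. By (12), Lemma 1 applies with
$$c=b,\qquad h=a+(b+\kappa)\int_0^\cdot|Y'|\,dA.$$
Its class D condition holds because $X^*$ and $h_T$ have all exponential moments.

By (5), $\mathbb E\sup_tX_t^+$ is bounded independently of $k$. Since $k(Y-Y')\le X^++|Y'|$, letting $k\to\infty$ gives $Y\le Y'$.

Two solutions in $\mathfrak E$ with the same data therefore have $Y=Y'$, and hence $L=L'$. Finally,
$$0=\langle L-L'\rangle=\langle(Z-Z')\cdot M\rangle+\langle N-N'\rangle,$$
so $Z\cdot M=Z'\cdot M$ and $N=N'$. ∎

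### Proof of (d)

Let $Q_n=(Y^n)^*+(Y^0)^*$. By Lemma 1 applied to $\pm Y^n$ and Doob's inequality, the variables $e^{Q_n}$ are bounded in every $L^p$.

Fix $k\ge1$ and define
$$\Delta^n_t=\int_0^t|F^n-F^0|(s,Y^0_s,Z^0_s)\,dA_s,\qquad\tau=\inf\{t:\Delta^n_t\ge1/k\}\wedge T,$$
$$\Omega_n=\{|\xi^n-\xi^0|+\Delta^n_T\ge1/k\}.$$
Then $\mathbb P(\Omega_n)\to0$, and $\tau=T$ outside $\Omega_n$.

Let $(Y,Y')$ be either $(Y^n,Y^0)$ or $(Y^0,Y^n)$, and compute both slacks with the generator $F^n$. One slack is zero and the other has variation process $\Delta^n$. By (12), Lemma 1 applies to $X_{\cdot\wedge\tau}$, with $c=b$ and
$$h_t=a^n_t+(b+\kappa)\int_0^t|Y'|\,dA+k\Delta^n_{t\wedge\tau}.$$
The class D condition holds as before, since $k\Delta^n_\tau\le1$. Moreover,
$$X_\tau^++h_T\le\Lambda_n+kQ_n1_{\Omega_n},\qquad\Lambda_n=2+a^n_T+\big(1+(b+\kappa)\bar A\big)Q_n .$$
With $\lambda=2\gamma e^{b\bar A}$, inequality (5) gives
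$$\mathbb E\sup_{t\le\tau}e^{2\gamma X_t^+}\le4\,\mathbb Ee^{\lambda\Lambda_n}+4\,\mathbb E\big[e^{\lambda(\Lambda_n+kQ_n)}1_{\Omega_n}\big].$$
The first term is bounded independently of $n$ and $k$. For fixed $k$, the second tends to $0$ by Cauchy–Schwarz. Also
$$\sup_t(Y_t-Y_t')^+\le\frac1k\Big(\sup_{t\le\tau}X_t^++Q_n\Big)+Q_n1_{\Omega_n}.$$
Using both choices of $(Y,Y')$, we find
$$\limsup_n\mathbb E(Y^n-Y^0)^*\le c_0/k,$$
with $c_0$ independent of $k$. Thus $(Y^n-Y^0)^*\to0$ in probability. Since $(Y^n-Y^0)^*\le Q_n$, uniform integrability gives $\mathbb Ee^{p(Y^n-Y^0)^*}\to1$ for every $p$.

By Corollary 3, the total variation of the finite variation part of $Y^n-Y^0$ is bounded in every $L^p$. In Lemma 2 for $Y^n-Y^0$, we therefore have $G_T\to0$ in every $L^p$. Hence $\langle L^n-L^0\rangle_T\to0$ in every $L^p$. ∎
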